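# A one-lemma proof of the robust AFPTAS for bin packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Klein proved that online bin packing has an asymptotic fully polynomial approximation scheme (AFPTAS) with worst-case migration factor $O(\varepsilon^{-4})$. We give a short proof based on one lemma: a packing that is far from optimal contains a small, efficiently computable set of bins whose contents fit into fewer bins. The online algorithm inserts each item greedily and repacks such a set. It stores nothing but the packing. Two optional refinements reduce the migration factor to $18/\varepsilon$, which is optimal up to a constant factor.

## 1. Introduction

Items with rational sizes in $(0,1]$ arrive one at a time. After each arrival, all items seen so far must be packed into unit bins. An algorithm has *migration factor* $\beta$ if, whenever an item of size $a$ arrives, the earlier items that change bins have total size at most $\beta a$ [11]. Unused allowance cannot be saved for later.

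Throughout, $\varepsilon\in(0,\frac12]$, and OPT is the optimal number of bins for the items seen so far. "Polynomial time" means polynomial in $1/\varepsilon$ and in the encoding length of these items.

### Previous results

Epstein and Levin [5] obtained asymptotic ratio $1+\varepsilon$ with an exponential migration factor and asked whether a polynomial one is possible. Jansen and Klein answered this with the following theorem [8, Theorem 16, with the bounds given in its proof].

**Theorem 1.** *There is a deterministic polynomial-time online algorithm that always uses at most $(1+\varepsilon)\mathrm{OPT}+O(\varepsilon^{-2})$ bins and has migration factor $O(\varepsilon^{-4})$. Each arrival repacks only $O(\varepsilon^{-3})$ bins, so the factor is $O(\varepsilon^{-3})$ for items of size $\Omega(1)$.*

Berndt, Jansen and Klein [3] improved the migration factor to $O(\varepsilon^{-3}\log\frac1\varepsilon)$ and the additive term to $O(\varepsilon^{-1}\log\frac1\varepsilon)$. These are the best previous worst-case bounds we know. They also handled departures, which we do not consider. Moreover, they proved that migration factor $\beta$ forces asymptotic ratio at least $1+1/(6\lceil\beta\rceil+5)$, so $\beta=\Omega(1/\varepsilon)$ is necessary.

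Simple algorithms with factor $O(1/\varepsilon)$ are known for *amortized* migration [6, 2]. They occasionally repack the whole instance and do not give Theorem 1.

### What is new

The main contribution is the proof of Theorem 1 in Section 2.

The proofs we know [8, 3] maintain a rounding of the item sizes whose groups are shifted and reorganized over time. They also maintain a fractional and an integral solution of the resulting configuration LP. They must control the values and supports of both solutions, and how far each one moves, while the LP itself changes.

We maintain none of these objects. Our lemma applies to an arbitrary packing, so the only invariant is the desired bound on the number of bins.

The same approach gives the following bounds, which to our knowledge are new. They are proved in Sections 3 and 4 and are not needed for Theorem 1.

**Theorem 2.** *There are deterministic polynomial-time online algorithms with*

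* **(a)** *at most $(1+\varepsilon)\mathrm{OPT}+O(\log^2\frac1\varepsilon)$ bins and migration factor $O(\varepsilon^{-2}\log^2\frac1\varepsilon)$;*
* **(b)** *at most $(1+\varepsilon)\mathrm{OPT}+O(\varepsilon^{-1}\log^2\frac1\varepsilon)$ bins and migration factor $18/\varepsilon$.*

Part (b) matches the lower bound of [3] up to a constant factor.

### The idea and its sources

Jansen and Klein improve an LP solution $x$ by passing to $(1-p)x+p\,x^{\mathrm{OPT}}$ for a small $p$. We make this exchange directly on bins. We choose a $p$-fraction of the current bins that holds about a $p$-fraction of the items of every size range. An optimal packing has such a sample too, so the contents of our sample fit into about $p\cdot\mathrm{OPT}$ bins. Rounding losses are paid only on the sample, and so the size ranges can be chosen afresh at every arrival.

The size ranges come from the linear grouping of Fernandez de la Vega and Lueker [7]. Small items are inserted greedily, as in [7, 5, 8].

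## 2. Proof of Theorem 1

For a set $J$ of items, $\mathrm{vol}(J)$ is its total size and $\mathrm{OPT}(J)$ is its optimal number of bins. Clearly $\mathrm{vol}(J)\le\mathrm{OPT}(J)$. We identify a bin with its set of items, and write $I(S)$ for the set of items in a set $S$ of bins. We use three standard facts.

**(F1) Offline packing** (Karmarkar and Karp [9]). There are an absolute constant $c\ge1$ and a deterministic algorithm that, given $J$ and an integer $k\ge1$, packs $J$ into at most $(1+1/k)\mathrm{OPT}(J)+ck^2$ bins. Its running time is polynomial in $k$ and the input length.

This is the only bin packing result the proof uses, and it says nothing about migration. Jansen and Klein also run such an offline scheme. Some such ingredient is unavoidable, since Theorem 1 implies (F1).

**(F2) Vertices.** If a system of $d$ rational linear equations has a solution in $[0,1]^n$, then a solution in $[0,1]^n$ with at most $d$ fractional coordinates can be found in polynomial time.

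Indeed, find a vertex of the solution polytope by linear programming. If it had more than $d$ fractional coordinates, their columns would be linearly dependent, and we could move from it in two opposite directions.

**(F3) Greedy insertion.** To insert an item *greedily* is to put it into any bin where it fits, opening a new bin only if there is none. Suppose an item of size at most $\delta\le\frac12$ opens a bin. Then all other bins have load above $1-\delta$. So the number of bins is at most $V/(1-\delta)+1\le(1+2\delta)V+1$, where $V$ is their total load.

Fix
$$k=\lceil 4(c+5)/\varepsilon\rceil,\qquad s=k^3,$$
and let $A$ be the algorithm of (F1) with this $k$.

**Lemma 3 (local improvement).** *Given a packing $P$ of an item set $I$ into $N>s$ bins, one can find in polynomial time a set $S\subseteq P$ of at most $s$ bins with the following property. If $N>(1+\varepsilon)\mathrm{OPT}(I)$, then $A$ packs $I(S)$ into at most $|S|-\varepsilon s/4$ bins.*

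*Proof.* Put $p=s/N$ and $\mathrm{OPT}=\mathrm{OPT}(I)$. At most $kN$ items have size greater than $1/k$. Sort them by nonincreasing size and cut the list into consecutive groups $G_1,\dots,G_m$ of $\lceil N/k\rceil$ items, the last possibly smaller. Then $m\le k^2$.

*Two samples.* For any packing $R$ of $I$, consider the following equations in $z\in[0,1]^R$:
$$\sum_{B\in R} z_B=p|R|,\qquad \sum_{B\in R} z_B\,\mathrm{vol}(B)=p\,\mathrm{vol}(I),\qquad \sum_{B\in R} z_B\,|B\cap G_j|=p|G_j|\quad(1\le j\le m).$$
The constant vector $z_B=p$ solves them. By (F2), we can find a solution with at most $k^2+2$ fractional coordinates.

Do this for $R=P$ and round down: let $S=\{B:z_B=1\}$. This is the set we output. It satisfies
$$s-k^2-2\le|S|\le s,\qquad \mathrm{vol}(I(S))\le p\,\mathrm{OPT},\qquad |I(S)\cap G_j|\le p|G_j|.$$

For the analysis only, do it for an optimal packing $R$ and round up: let $T=\{B:z_B>0\}$. Then
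$$|T|\le p\,\mathrm{OPT}+k^2+2,\qquad |I(T)\cap G_j|\ge p|G_j|.$$

*Packing the first sample into the second.* For $2\le j\le m$,
$$|I(S)\cap G_j|\le p|G_j|\le p|G_{j-1}|\le|I(T)\cap G_{j-1}|.$$
Empty the bins of $T$, and let each item of $I(S)\cap G_j$ take the place of a different item of $I(T)\cap G_{j-1}$, which is at least as large. Give each item of $I(S)\cap G_1$ its own bin. There are at most $p\lceil N/k\rceil\le k^2+1$ such items, so we have used at most $p\,\mathrm{OPT}+2k^2+3$ bins.

The remaining items of $I(S)$ have size at most $1/k$. Insert them greedily. If this opens a bin, then by (F3) we end with at most $(1+2/k)\,p\,\mathrm{OPT}+1\le p\,\mathrm{OPT}+2k^2+1$ bins, because $p\,\mathrm{OPT}\le s$. In either case,
$$\mathrm{OPT}(I(S))\le p\,\mathrm{OPT}+2k^2+3.$$

*The saving.* Since $\mathrm{OPT}(I(S))\le s$, algorithm $A$ uses at most $\mathrm{OPT}(I(S))+(c+1)k^2$ bins. Compared with $S$, it therefore saves at least
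$$(s-k^2-2)-(p\,\mathrm{OPT}+2k^2+3)-(c+1)k^2\ \ge\ s-p\,\mathrm{OPT}-(c+5)k^2$$
bins. If $N>(1+\varepsilon)\mathrm{OPT}$, then $p\,\mathrm{OPT}<s/(1+\varepsilon)\le s-\varepsilon s/2$. The choice of $k$ gives $(c+5)k^2\le\varepsilon s/4$. So the saving is at least $\varepsilon s/4$. ∎

**The algorithm.** When an item of size $a$ arrives:

1. Insert it greedily. Let $P$ be the resulting packing and $N=|P|$. If $a\le\varepsilon/2$, stop.
2. If $N\le s$, let $S=P$. Otherwise take $S$ from Lemma 3. Run $A$ on $I(S)$, and replace $S$ by the result if it has fewer bins.

*Proof of Theorem 1.* The algorithm runs in polynomial time. An arrival repacks at most $s=O(\varepsilon^{-3})$ bins, and none unless $a>\varepsilon/2$. So the migration factor is at most $2s/\varepsilon=O(\varepsilon^{-4})$.

We show by induction that at most $(1+\varepsilon)\mathrm{OPT}+ck^2$ bins are used after each arrival. Since OPT never decreases, the bound persists whenever the number of bins does not grow.

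If $a\le\varepsilon/2$, then either no bin is opened or (F3) gives $N\le(1+\varepsilon)\mathrm{OPT}+1$. If $a>\varepsilon/2$, there are three cases.

* If $N\le s$, then $A$ is run on all items, and (F1) gives the bound.
* If $N\le(1+\varepsilon)\mathrm{OPT}$, the bound holds because step 2 never adds bins.
* Otherwise step 2 saves at least one bin by Lemma 3, while step 1 opened at most one. ∎

*Remark.* In [8] the bins are numbered and the cost is the largest number in use. To follow this convention, give the bins created during an arrival the smallest numbers that are free at its end. The largest number in use is then at most the largest bin count after any arrival so far. All our bounds are nondecreasing in time, so they hold for this cost too.

## 3. The optimal migration factor

Lemma 3 saves $\varepsilon s/4$ bins by moving volume at most $s$, but so far we have used only one saved bin. We can afford to spread a single repacking over many arrivals, as in the standard de-amortization of rebuilding in data structures [10].

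**Proposition 4.** *Suppose the statement of Lemma 3 holds for some $s\ge16/\varepsilon$ and some deterministic polynomial-time algorithm $A$. Then there is a deterministic polynomial-time online algorithm with migration factor $18/\varepsilon$ that always uses at most $(1+\varepsilon)\mathrm{OPT}+2s+1$ bins.*

With the $s$ of Section 2, this already gives migration factor $18/\varepsilon$ with additive term $O(\varepsilon^{-3})$.

*Proof.* The algorithm is either *idle* or performing a *transfer*. It starts idle.

Suppose an item arrives while the algorithm is idle with $N$ bins. If $N>s$, it computes the set $S$ of Lemma 3 for the existing packing, and the packing $S'$ of $I(S)$ given by $A$. If $N>s$ and $|S'|\le|S|-\varepsilon s/4$, it starts a transfer, and the new item is the first arrival of that transfer. Otherwise it inserts the item greedily and stays idle.

During a transfer there are four kinds of bins:

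* the bins of $S$;
* fresh *target* bins, in which $S'$ will be assembled;
* fresh *spare* bins, initially none;
* all other bins, called *ordinary*.

An arriving item of size $a$ is handled as follows.

* If $a\le\varepsilon/2$, insert it greedily among the ordinary bins.
* If $a>\varepsilon/2$, insert it greedily among the spare bins. Then move items from $S$ to their target bins one at a time, until the volume moved in this step reaches $16a/\varepsilon$ or $S$ holds no items.

When $S$ holds no items, its bins are discarded and the algorithm becomes idle.

*Migration.* Items move only when $a>\varepsilon/2$. The volume moved is then at most $16a/\varepsilon+1<18a/\varepsilon$.

*Spare bins.* Every item in a spare bin, except possibly the latest, caused a move of at least $16/\varepsilon$ times its size. Since $S$ held volume at most $s$, these items have total size $V\le\varepsilon s/16$. Greedy insertion leaves at most one bin with load at most $\frac12$, so they occupy at most $2V+1$ bins. Including the latest item, there are at most $\varepsilon s/8+2\le\varepsilon s/4$ spare bins. Hence the target and spare bins together number at most $|S|$.

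*All bins.* Let $U=(1+\varepsilon)\mathrm{OPT}+s+1$, which never decreases. We show by induction that at most $U$ bins are used when idle, and at most $U+s$ during a transfer.

If an idle arrival starts no transfer, then $N\le\max\{s,(1+\varepsilon)\mathrm{OPT}\}$ by Lemma 3. So at most $U$ bins are used afterwards.

Now let a transfer start from $N\le U$ bins. By (F3), the number of ordinary bins is always at most
$$\max\{N-|S|,\ (1+\varepsilon)\mathrm{OPT}+1\}\le U-|S|.$$
So the ordinary, target and spare bins together number at most $U$. The bins of $S$ add at most $s$, and they are gone when the transfer ends. ∎

## 4. A smaller sample

To reduce $s$, we choose the sample in several rounds and regroup the items in each. This is iterated rounding in the style of Beck and Fiala [1] and Karmarkar and Karp [9]. As in Eisenbrand, Pálvölgyi and Rothvoß [4], we measure the error on prefixes of the sorted item list.

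In this section $A$ is the stronger algorithm of [9]. It runs in deterministic polynomial time and packs any $J$ into at most $\mathrm{OPT}(J)+c'\log^2(\mathrm{OPT}(J)+1)$ bins, for an absolute constant $c'\ge1$. Logarithms are binary.

**Lemma 5.** *The statement of Lemma 3 holds for this $A$ and an integer $s\ge16/\varepsilon$ with $s=O(\varepsilon^{-1}\log^2\frac1\varepsilon)$.*

*Proof.* For a large absolute constant $C$, put
$$L=\lceil\log(16/\varepsilon)\rceil,\qquad s=\lceil CL^2/\varepsilon\rceil,\qquad r=\lceil\log s\rceil,\qquad p=s/N.$$
For $1\le j\le L$, *class $j$* is the list of items with size in $(2^{-j},2^{1-j}]$, in a fixed nonincreasing order. Items in no class have size at most $\varepsilon/16$.

*Rounding.* Let $R$ be either $P$ or an optimal packing. Given $z\in[0,1]^R$, give each item in bin $B$ the *weight* $z_B$. Start with $z_B=p$ for all $B$, and perform the following round $r$ times.

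> Let $F$ be the set of bins with fractional $z_B$, and let $w=\sum_{B\in F}z_B$. In each class $j$, cut the items of $I(F)$ into consecutive groups of weight in $[2^{j+1},2^{j+1}+1)$, the last possibly lighter. Apply (F2) to the coordinates in $F$, preserving $\sum z_B$, $\sum z_B\mathrm{vol}(B)$ and the weight of every group.

This takes polynomial time. In particular, by Cramer's rule, each round adds only polynomially many bits to the common denominator of $z$.

The sum of weight times size over $I(F)$ is at most $w$. Each group, except possibly the last of its class, contributes at least $2$ to this sum. So there are at most $w/2+L$ groups, and the round leaves at most $w/2+L+2$ fractional coordinates. This also bounds the next value of $w$. Initially $w\le s$, so after $r$ rounds the number of fractional coordinates is at most
$$s/2^r+2(L+2)\le 2L+5.$$

In each round, a prefix $X$ of class $j$ splits at most one group. Its weight therefore changes by at most $2^{j+1}+1\le3\cdot2^j$. So its final weight is within $3r2^j$ of $p|X|$.

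*The two samples.* As before, obtain $S$ from $P$ by rounding down and $T$ from an optimal packing by rounding up. Then
$$s-2L-5\le|S|\le s,\qquad \mathrm{vol}(I(S))\le p\,\mathrm{OPT},\qquad |T|\le p\,\mathrm{OPT}+2L+5.$$
Moreover, with $d_j=6r2^j$, every prefix $X$ of class $j$ satisfies
$$|X\cap I(S)|\le|X\cap I(T)|+d_j.$$

Apply this to the prefix ending at the $(d_j+i)$-th item of $I(S)$ in class $j$, for each $i\ge1$ for which that item exists. It shows that the $i$-th item of $I(T)$ in that class exists and is at least as large. Let the former take the place of the latter.

At most $d_j$ items of $I(S)$ remain in class $j$. They fit into $12r$ bins, $2^{j-1}$ to a bin. Finally, insert greedily the items of $I(S)$ that lie in no class. By (F3) with $\delta=\varepsilon/16$,
$$\mathrm{OPT}(I(S))\le p\,\mathrm{OPT}+2L+5+12rL+\varepsilon s/8.$$

*The saving.* If $N>(1+\varepsilon)\mathrm{OPT}$, then again $p\,\mathrm{OPT}\le s-\varepsilon s/2$. So $A$ saves at least
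$$\tfrac38\varepsilon s-\bigl(12rL+4L+10+c'\log^2(s+1)\bigr)$$
bins. The term in parentheses is $O((L+\log C)^2)$. For $C$ large enough it is at most $CL^2/8\le\varepsilon s/8$, and the saving is at least $\varepsilon s/4$. ∎

*Proof of Theorem 2.* For (b), combine Lemma 5 with Proposition 4.

For (a), run the algorithm of Section 2 with the $s$ and $A$ of Lemma 5. Its migration factor is at most $2s/\varepsilon=O(\varepsilon^{-2}\log^2\frac1\varepsilon)$. In the case $N\le s$ of the induction, $A$ now uses at most $\mathrm{OPT}+c'\log^2(s+1)$ bins. The other cases are unchanged, so the additive term is $c'\log^2(s+1)=O(\log^2\frac1\varepsilon)$. ∎
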